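\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\U}{{\cal U}}

\begin{document}
\title{Collider signatures for unparticles of arbitrary spin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain the exact tree-level cross section of $e^-e^+\to\gamma\,\U$ for a
conformal unparticle of any spin $\ell\ge1$ and any allowed dimension $d$,
with general electron and photon couplings of lowest dimension. Near the beam
the photon spectrum measures $d+\ell$. At its hard endpoint it generically
measures the twist $d-\ell$, and the two exponents together always fix $d$ and
$\ell$. An endpoint law for arbitrary Lorentz representations shows that only
operators of type $(j,0)$ or $(0,j)$ can give a divergent endpoint peak. We
also give the exchange amplitudes for every spin, show that the terms which
dominate them in elastic scattering cannot be tuned away, and derive LEP limits
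that no cancellation among the couplings can evade.
\end{abstract}

\section{Introduction}

A hidden sector at an infrared fixed point has a continuous spectrum, and its
inclusive production rates are fixed by symmetry. Georgi \cite{georgi} named
its excitations unparticles. Cheung, Keung and Yuan \cite{cky,ckylong} worked
out the collider signatures for spins up to two. They found a mono-photon
spectrum that ends as $(P^2)^{d-2}$, where $P^2$ is the missing mass squared,
and is therefore peaked for $1<d<2$. They also studied the phase of the
propagator and derived limits from LEP.

Grinstein, Intriligator and Rothstein \cite{gir} then pointed out that
conformal invariance changes the vector and tensor propagators, and that
unitarity \cite{mack} requires $d\ge3$ and $d\ge4$ for them. They added that
contact terms can swamp the virtual effects unless some unknown mechanism tunes
those terms away. Later collider studies consistent with these constraints
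treat scalar operators \cite{ds,kks}, or scalars, conserved currents and the
stress tensor \cite{cmm}. Related work covers massive particles of spin two
with non-universal couplings \cite{artoisenet}, particles of spin up to three
\cite{criado}, and spin measurements with mono-photons \cite{spin}. To our
knowledge the mono-photon cross section has not been given for general spin,
nor for spin two with the conformal propagator and non-universal couplings.

In this paper we solve the problem for all $\ell$ at once. The main result is
Eq.~(\ref{main}), with the endpoint laws (\ref{twist}) and (\ref{end}). It
contains the spin-1 and universal spin-2 formulas of Refs.~\cite{cky,ckylong}
as special cases. Two ingredients are not new. The conformal two-point function
is known for every spin \cite{mack,two}, and we rederive it in a form suited to
cross sections. Form factors of twist-two operators have been computed in
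${\cal N}=4$ Yang--Mills theory \cite{er}, and the singular part of our
amplitude has the inverse-soft form of Ref.~\cite{nw}. We work at tree level,
with massless electrons and to lowest order in the coupling between the
sectors.

\section{Formalism}

Let $O_\U$ be a primary operator of dimension $d$ in the Lorentz representation
$(\frac m2,\frac n2)$, and let $\tau=d-\frac12(m+n)$ be its twist. Unitarity
requires $\tau\ge2$ if $mn\neq0$ and $\tau\ge1$ otherwise \cite{mack}. We
exclude the free fields at $\tau=1$. Spin $\ell$ means $m=n=\ell$.

To a vector $V$ we associate the matrix $\hat V=V^0+\vec V\cdot\vec\sigma$ and
its adjugate $\check V$, so that
$V\cdot V'=\frac12{\rm tr}\,\hat V\check V'$. Two auxiliary spinors
$\zeta=(\zeta_0,\zeta_1)$ and $\eta=(\eta_0,\eta_1)$ define a null vector $z$
by $z\cdot V=\zeta^T\hat V\eta$. The standard model (SM) matrix element that
sources $O_\U$ is then a polynomial $F(\zeta,\eta)$ of degree $(m,n)$. For spin
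$\ell$ it is the tensor amplitude contracted with $z^{\mu_1}\cdots z^{\mu_\ell}$.
Summing over hidden states of momentum $P$ gives
\begin{equation}
 A_d\,(P^2)^{d-2}\,\|F\|^2\,\theta(P^0)\theta(P^2)\frac{d^4P}{(2\pi)^4},
 \qquad A_d=\frac{2\pi(4\pi)^{2-2d}}{\Gamma(d)\Gamma(d-1)} .
\end{equation}
Here $A_d$ is Georgi's factor. The Hermitian form $\|F\|^2$ is normalized as in
Ref.~\cite{ckylong}: its highest-spin part is the sum over unit polarization
tensors.

\subsection{Unparticle propagators}

Sources $F=(\phi\cdot\zeta)^m(\psi\cdot\eta)^n$ span all polynomials, so it is
enough to pair two of them, $F$ and $F'$. Their conformal Wightman function at
separation $X$ is proportional to
\[
 (N_1\cdot X)^m(N_2\cdot X)^n\,(-X^2+i\epsilon X^0)^{-\tau-m-n},
 \qquad \hat N_1=\phi\phi'^\dagger,\quad \hat N_2=\psi'^*\psi^T .
\]
The Fourier transform is proportional to
$(N_1\cdot\partial_P)^m(N_2\cdot\partial_P)^n(P^2)^{\tau+m+n-2}$ in the forward
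cone, with no boundary terms because $\tau>1$. As $N_1$ and $N_2$ are null,
this is a constant times
\[
 (P^2)^{\tau-2}\sum_r\binom mr\binom nr\frac{r!}{(\tau-1)_r}
 (2N_1\cdot P)^{m-r}(2N_2\cdot P)^{n-r}(2N_1\cdot N_2\,P^2)^r ,
\]
where $(a)_r$ is the rising factorial. In the rest frame of $P$ put
${\cal A}=\phi'^\dagger\phi$, ${\cal B}=\psi'^\dagger\psi$ and
$\xi=(\phi'\cdot\psi')^*(\phi\cdot\psi)/{\cal AB}$. Then
$2N_1\cdot N_2={\cal AB}(1-\xi)$, and the normalized form is
\begin{align}
 2^{(m+n)/2}\langle F',F\rangle
 &=R\,{\cal A}^m{\cal B}^n\,{}_2F_1(-m,-n;\tau-1;1-\xi)\nonumber\\
 &={\cal A}^m{\cal B}^n\,{}_2F_1(-m,-n;2-\tau-m-n;\xi),
 \qquad R=\frac{(\tau-1)_m(\tau-1)_n}{(\tau-1)_{m+n}} .
 \label{kernel}
\end{align}
The second line is Eq.~15.8.7 of Ref.~\cite{dlmf}.

Let $(\,,)$ be the product in which monomials are orthogonal and
$\zeta_0^i\zeta_1^{i'}\eta_0^j\eta_1^{j'}$ has squared norm $i!\,i'!\,j!\,j'!$.
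Let $D=\partial_\zeta\cdot\partial_\eta$. For the sources above,
$(D^rF',D^rF)=m!\,n!\,(-m)_r(-n)_r\,\xi^r{\cal A}^m{\cal B}^n$. Hence, for
every $F$,
\begin{equation}
 \|F\|^2=\frac{1}{2^{(m+n)/2}\,m!\,n!}\sum_{r=0}^{\min(m,n)}
 \frac{(D^rF,D^rF)}{r!\,(2-\tau-m-n)_r}.
 \label{norm}
\end{equation}

The part of $F$ with spin $\frac12(m+n)-q$ has the form $(\zeta\cdot\eta)^qH$
with $DH=0$. The adjoint of $D$ is multiplication by $\zeta\cdot\eta$, and
$D(\zeta\cdot\eta)^qH=q(m+n-q+1)(\zeta\cdot\eta)^{q-1}H$. On this part,
therefore, $(D^rF,D^rF)=(-q)_r(q-m-n-1)_r(F,F)$. By the Chu--Vandermonde
identity the sum in Eq.~(\ref{norm}) is $\omega_q(F,F)$, where
\begin{equation}
 \omega_q=\frac{(\tau-2)_q}{(\tau+m+n-q-1)_q}\ \ge0 .
\end{equation}
For a vector $\omega_1=(d-3)/(d-1)$, in agreement with Ref.~\cite{gir}. The
transverse projectors of Ref.~\cite{ckylong} keep only $q=0$, which is correct
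only at $\tau=2$ or for conserved sources. For non-integer $d$ the propagator
follows, up to contact terms, by replacing $A_d(P^2)^{d-2}$ with
$Z_d(-P^2)^{d-2}$, where $Z_d=A_d/(2\sin\pi d)$ \cite{georgi,cky}.

\subsection{Effective interactions}

The SM operators of spin $\ell\ge1$ and lowest dimension are those of twist
two. We take
${\cal L}=\Lambda^{2-d-\ell}J_{\mu_1\cdots\mu_\ell}O_\U^{\mu_1\cdots\mu_\ell}$
with
\begin{equation}
 J(z)=\sum_{h=L,R}\bar e_h\,(z\cdot\gamma)\,
 f_h(iz\cdot\overrightarrow{\cal D},\,iz\cdot\overleftarrow{\cal D})\,e_h
 -E_\alpha\,g(iz\cdot\overleftarrow\partial,\,iz\cdot\overrightarrow\partial)\,
 E^\alpha .
 \label{J}
\end{equation}
Here ${\cal D}$ is the covariant derivative and $E_\alpha=z^\mu F_{\mu\alpha}$
is built from the photon field strength. The polynomials $f_h$ and $g$ are
homogeneous of degrees $\ell-1$ and $\ell-2$, with $g=0$ for $\ell=1$.

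Operators with a dual field strength or with one $Z$ field strength only make
$g$ depend on the helicities and on $s$. We include them by allowing a
different $g$ in each helicity amplitude. We omit the Higgs bilinear, which
only mixes $O_\U$ with the $Z$.

It is convenient to expand
\begin{align}
 f_h(a,b)&=\sum_{J=1}^{\ell}\lambda_{hJ}\,(a+b)^{\ell-J}f_J(a,b),\nonumber\\
 f_J(a,b)&=\binom{2J}{J-1}^{-1}\sum_{i=0}^{J-1}(-1)^i\binom Ji\binom J{i+1}
 a^{J-1-i}b^i .
\end{align}
Then $f_J(1,-1)=1$ and
$D\,[\zeta_0\eta_1f_J(\zeta_0\eta_0,\zeta_1\eta_1)]=0$. The terms with $J<\ell$
are total derivatives. We write $\lambda_h=\lambda_{h\ell}=f_h(1,-1)$. The
vector coupling of Ref.~\cite{cky} is $f_h=\lambda_1$. Its tensor coupling is,
up to an overall sign, $f_h=\lambda_2(a-b)/2$ and $g=\lambda_2$.

Let $H$ have degree $(J,J)$ with $DH=0$, and let $B(\zeta)$ be its value at
$\eta=(\zeta_1,-\zeta_0)$. Then $(H,H)/J!^2=(B,B)/(2J)!$, because both sides
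are rotation invariant and they agree on $\zeta_0^J\eta_1^J$. Combining this
with the action of $D$ gives
\begin{align}
 \|2(\zeta\cdot\eta)^{\ell-J}H\|^2&=\frac{b_J\,(B,B)}{(J+1)!\,(J-1)!},
 \label{HB}\\
 b_J&=2^{2-\ell}\,\omega_{\ell-J}\,
 \frac{(\ell-J)!\,(\ell+J+1)!\,J!^2\,(J+1)!\,(J-1)!}{\ell!^2\,(2J)!\,(2J+1)!}.
 \nonumber
\end{align}
In particular $b_\ell=2^{2-\ell}/\binom{2\ell}{\ell-1}$.

For $e^-_Re^+\to\U$ with the beams on the third axis and $s=1$, the source is
$F=2\zeta_0\eta_1f_R(\zeta_0\eta_0,\zeta_1\eta_1)$. Its spin-$J$ part has
$B=\pm\lambda_{RJ}\,\zeta_0^{J+1}\zeta_1^{J-1}$. The polarized annihilation
cross sections and their unpolarized average are thus
\begin{equation}
 \sigma_h=\frac{A_d}{2s}\Big(\frac s{\Lambda^2}\Big)^{d+\ell-2}
 \sum_Jb_J|\lambda_{hJ}|^2,\qquad \sigma_0=\tfrac14(\sigma_L+\sigma_R).
 \label{sig0}
\end{equation}

\section{Collider Phenomenology}

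\subsection{Real emissions}

{\it The mono-photon amplitude.} Consider
$e^-(p_1)e^+(p_2)\to\gamma(k)\,\U(P)$. Let $x=2E_\gamma/\sqrt s$ and
$y=1-x=P^2/s$. Let $\theta$ be the angle between the photon and the electron,
with $S=\sin\frac\theta2$ and $C=\cos\frac\theta2$. We set $s=1$ in all
amplitudes, so that $t=-xS^2$ and $u=-xC^2$. The cross section is
\begin{equation}
 \frac{d\sigma}{dx\,d\cos\theta}=\frac{A_d}{64\pi^2s}
 \Big(\frac s{\Lambda^2}\Big)^{d+\ell-2}x\,y^{d-2}\,|\overline{\cal M}|^2,
 \qquad |\overline{\cal M}|^2=\frac14\sum_{\rm hel}\|F\|^2 .
 \label{xsec}
\end{equation}
In the center-of-mass frame we choose $\hat k={\rm diag}(0,x)$,
$\hat P={\rm diag}(1,y)$ and $\hat p_i=w_iw_i^T$, where $w_1=(S,C)^T$ and
$w_2=(C,-S)^T$. Define
\begin{gather*}
 U_i=w_i\cdot\zeta,\qquad V_i=w_i\cdot\eta,\qquad
 W_1=S\eta_0+yC\eta_1,\qquad W_2=C\eta_0-yS\eta_1,\\
 a_i=z\cdot p_i=U_iV_i,\qquad K=z\cdot k=x\zeta_1\eta_1,\qquad
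 Z=z\cdot P=U_1W_1+U_2W_2 .
\end{gather*}

Take a right-handed electron and the photon helicity with
$\check\epsilon=-(\sqrt2/\zeta_1)(1,0)^T\zeta^T$. In this gauge
$z\cdot\epsilon=0$, so every vertex with the photon inside $z\cdot{\cal D}$
vanishes, whatever the spin. Three diagrams remain. With $Q=p_1+p_2$,
$\check z=2\eta\zeta^T$ and $\hat\jmath=2w_1w_2^T$, they give
\begin{align}
 \frac Fe&=\frac{w_2^T\check z(\hat p_1-\hat k)\check\epsilon\,w_1}{t}f(a_1-K,a_2)
 +\frac{w_2^T\check\epsilon(\hat k-\hat p_2)\check z\,w_1}{u}f(a_1,a_2-K)
 \nonumber\\
 &\quad+2K\,(z\cdot Q\;\epsilon\cdot j-\epsilon\cdot Q\;z\cdot j)\,g\nonumber\\
 &=2\sqrt2\left[\frac{U_1^2V_2\,f(a_1-K,a_2)}{xS\zeta_1}
 -\frac{U_1(a_2-K)\,f(a_1,a_2-K)}{xC\zeta_1}-xU_1^2\eta_1^2\,g\right],
 \label{diag}
\end{align}
where $g=g(z\cdot Q,-K)$. Charge conjugation gives the other photon helicity,
by $S\leftrightarrow C$ and $f(a,b)\to-f(b,a)$. Parity gives the left-handed
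amplitudes.

The key step is to recognize Eq.~(\ref{diag}) as part of a divided difference.
Put $\chi(c)=c\,f(Z-c,c)$ and choose the nodes $c_0=a_2-K$, $c_1=U_2W_2$ and
$c_2=a_2$. Their differences factorize:
\[
 c_2-c_0=x\zeta_1\eta_1,\qquad c_1-c_0=xCU_1\eta_1,\qquad
 c_1-c_2=xSU_2\eta_1 .
\]
The second divided difference
$\chi[c_0,c_1,c_2]=\sum_i\chi(c_i)/\prod_{j\ne i}(c_i-c_j)$ therefore satisfies
\[
 -xU_1^2\eta_1^2\,\chi[c_0,c_1,c_2]=\frac{U_1^2\chi(c_2)}{xSU_2\zeta_1}
 -\frac{U_1\chi(c_0)}{xC\zeta_1}-\frac{U_1\chi(c_1)}{xSCU_2}.
\]
The first two terms are the fermion diagrams. Hence $F=F_s+F_r$, with
\begin{equation}
 F_s=\frac{2\sqrt2\,e}{xSC}\,U_1W_2\,f(U_1W_1,U_2W_2),\qquad
 F_r=-2\sqrt2\,e\,x\,U_1^2\eta_1^2\,\big(g+\chi[c_0,c_1,c_2]\big).
 \label{split}
\end{equation}
A divided difference of a polynomial is a polynomial in the nodes. All soft and
collinear singularities are thus in $F_s$.

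\medskip
{\it The cross section.} The boost to the rest frame of $P$ multiplies
$\zeta_0,\eta_0$ by $y^{1/4}$ and $\zeta_1,\eta_1$ by $y^{-1/4}$. In terms of
center-of-mass components, Eq.~(\ref{norm}) becomes
\begin{equation}
 y^{(m+n)/2}\|F\|^2=\frac{1}{2^{(m+n)/2}\,m!\,n!}\sum_r
 \frac{(D_y^rF,D_y^rF)_y}{r!\,(2-\tau-m-n)_r}.
 \label{normy}
\end{equation}
Here
$D_y=y\,\partial_{\zeta_0}\partial_{\eta_0}+\partial_{\zeta_1}\partial_{\eta_1}$,
and $(\,,)_y$ gives the monomial $\zeta_0^i\zeta_1^{i'}\eta_0^j\eta_1^{j'}$ the
extra weight $y^{i+j}$.

The norm of $F_s$ can be summed. In the rest frame
$Z=\sqrt y\,\zeta\cdot\eta$, so $D$ is proportional to
$\partial_{U_1}\partial_{W_1}+\partial_{U_2}\partial_{W_2}$ and annihilates
$H=U_1W_2f_J(U_1W_1,U_2W_2)$. At $\eta=(\zeta_1,-\zeta_0)$ we have
$W_2=\sqrt y\,U_1$ and $W_1=-\sqrt y\,U_2$, so that
$B=\pm y^{J/2}U_1^{J+1}U_2^{J-1}$. With $\rho=tu/y$, the linear forms obey
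\[
 (U_1,U_1)=\frac{1+t}{\sqrt y},\qquad (U_1,U_1)(U_2,U_2)=1+\rho,\qquad
 (U_1,U_2)^2=\rho .
\]
The squared norm of a product of linear forms is the permanent of their Gram
matrix. This gives
\begin{align*}
 \frac{(B,B)}{(J+1)!\,(J-1)!}
 &=y^{J-1}(1+t)^2\sum_r\binom{J+1}r\binom{J-1}r\rho^r(1+\rho)^{J-1-r}\\
 &=y^{J-1}(1+t)^2P^{(0,2)}_{J-1}(1+2\rho),
\end{align*}
where $P^{(0,2)}_{J-1}$ is a Jacobi polynomial. We now use Eq.~(\ref{HB}) and
add the helicities, noting that $(1+t)^2+(1+u)^2=t^2+u^2+2y$. The result is
\begin{equation}
 \boxed{\;|\overline{\cal M}|^2=\frac{e^2}2\,\frac{t^2+u^2+2y}{tu}\;y^{\ell-1}
 \sum_{h,J}b_J|\lambda_{hJ}|^2\,P^{(0,2)}_{J-1}\Big(1+\frac{2tu}y\Big)
 +\frac{e^2\,\Pi}{y^{\ell}}\;}
 \label{main}
\end{equation}
The remainder is
\begin{equation}
 \Pi=\frac{y^\ell}{4e^2}\sum_{\rm hel}
 \big(2\,{\rm Re}\langle F_s,F_r\rangle+\|F_r\|^2\big),
 \label{Pi}
\end{equation}
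which Eqs.~(\ref{split}) and (\ref{normy}) give as a finite algebraic sum.

The remainder is a polynomial in $x$ and $\cos\theta$. Indeed, the factors of
$x$ cancel in the interference, so $\Pi$ is a polynomial in $x,S,C$ divided by
$SC$. Both $F_s$ and $F_r$ are unchanged when $S,\zeta_0,\eta_0$ change sign
together, and when $C,\zeta_1,\eta_1$ do. So $\Pi$ is even in $S$ and in $C$,
and the simple poles are absent.

\medskip
{\it Spins one and two.} For $\ell=1$ we have $F_r=0$ and $b_1=2$. With
$f_h=\lambda_1$, Eq.~(\ref{main}) is $2e^2\lambda_1^2(t^2+u^2+2y)/tu$, the
result of Ref.~\cite{cky}.

For $\ell=2$ take $f_h=\lambda(a-b)/2$ and a real constant
$g=\lambda+\delta$. Then $F_r=-2\sqrt2\,e\,x\delta\,U_1^2\eta_1^2$. Its norm is
given by Eq.~(\ref{kernel}) with $1-\xi=yS^2/(1+t)$. The interference follows
from Eq.~(\ref{HB}) and the rest-frame product
$(U_1^3U_2,U_1^2\zeta_0^2)=12SC(1+t)(1+2t)/\sqrt y$. We find
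\begin{align}
 |\overline{\cal M}|^2&=\frac{e^2\lambda^2}4\,\frac{(t^2+u^2+2y)(y+4tu)}{tu}
 +\frac{e^2\Pi}{y^2},\nonumber\\
 \Pi&=\lambda\delta\,y^2(1+t)(1+2t)\nonumber\\
 &\quad+\delta^2\,
 \frac{(d-2)(d-3)x^2(1+t)^2-4(d-2)xyt(1+t)+2y^2t^2}{d(d-1)}
 +(t\leftrightarrow u).
\end{align}
At $\delta=0$ this is Eq.~(52) of the second paper in Ref.~\cite{ckylong}. A
$1/y^2$ growth for $\delta\neq0$ is known for the transverse projector
\cite{ckylong,artoisenet}. Its dependence on $d$ comes from the lower-spin
states, which that projector omits.

\medskip
{\it The hard endpoint.} Consider first any representation and any coupling
whose source $F$ stays finite as $y\to0$ at fixed angle. At tree level this
holds unless $O_\U$ mixes linearly with the photon. Let $F_*$ be the
coefficient of $\zeta_1^m\eta_1^n$ at $y=0$. Only this monomial survives on the
right of Eq.~(\ref{normy}) at $y=0$, and its norm is Eq.~(\ref{kernel}) at
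$\xi=1$. Therefore
\begin{equation}
 y^{d-2}\|F\|^2=2^{-(m+n)/2}\,R\;y^{\tau-2}\,\big(|F_*|^2+o(1)\big).
 \label{twist}
\end{equation}
The light-cone singularity behind this law is known from the unitarity analysis
of Refs.~\cite{mack,gir}. For a collider it means that the spectrum ends like
that of $\tau$ invisible massless particles, rather than $d$ of them, whenever
$F_*\ne0$.

Since $\tau\ge2$ for $mn\ne0$, {\it the spectrum can diverge at the endpoint
only if $mn=0$}. Such peaks do occur beyond scalars. Take an antisymmetric
tensor \cite{hkw}, with $(m,n)=(2,0)$, coupled to the electron dipole operator,
whose two-body source is $U_1U_2$. Emission from the two legs gives
\[
 F=\frac{\sqrt2\,e\,U_1U_2}{x\zeta_1}\Big(\frac{U_1}S-\frac{U_2}C\Big)
 =\frac{\sqrt2\,e\,U_1U_2}{xSC},\qquad F_*=-\sqrt2\,e .
\]
The spectrum ends as $y^{d-3}$, which is peaked in the unitary range $2<d<3$.

For the couplings (\ref{J}), $F_*$ is found by setting $\zeta=\eta=(0,1)$ and
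$y=0$ in Eq.~(\ref{split}). Then $W_2=Z=0$, the nodes are $-C^2,0,S^2$, and
\[
 F_*=2\sqrt2\,e\,C^2(\lambda_h\Phi_\ell-\kappa),\qquad
 \Phi_\ell=C^{2\ell-2}+(-1)^\ell S^{2\ell-2},\qquad \kappa=g(1,-1).
\]
Let $\kappa_{h\pm}$ be the values of $\kappa$ for the two photon helicities.
The leading term as $y\to0$ is
\begin{equation}
 \frac{d\sigma}{dx\,d\cos\theta}\simeq
 \frac{\alpha A_dR}{2^{\ell+3}\pi s}\Big(\frac s{\Lambda^2}\Big)^{d+\ell-2}
 y^{d-\ell-2}\sum_h\Big[C^4|\lambda_h\Phi_\ell-\kappa_{h+}|^2
 +S^4|\lambda_h\Phi_\ell-\kappa_{h-}|^2\Big].
 \label{end}
\end{equation}
The total-derivative couplings have dropped out. The transverse projector would
replace $R$ by its value $1/\binom{2\ell}\ell$ at $\tau=2$. Since $R$ rises to
$1$ with $\tau$, that projector underestimates the endpoint rate by a factor of
up to $\binom{2\ell}\ell$.

Assume that $\lambda_L$ and $\lambda_R$ do not both vanish. For $\ell\ge3$ the
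function $\Phi_\ell$ is not constant, so {\it no choice of couplings removes
the term} (\ref{end}). It vanishes only for $\ell=1$, and for $\ell=2$ with
$\lambda_h=\kappa_{h\pm}$. These are the analogues of the two exceptions in
Weinberg's soft theorem \cite{weinberg}. In both cases $F_r=0$, and
Eq.~(\ref{main}) gives a spectrum that ends as $y^{d-2}$.

\medskip
{\it Separating spin from dimension.} As $\theta\to0$ at fixed $x$, the
remainder stays bounded and each Jacobi polynomial tends to 1. Then
\begin{equation}
 \sin^2\theta\,\frac{d\sigma}{dx\,d\cos\theta}\to
 \frac\alpha\pi\,\sigma_0\,\frac{1+y^2}x\;y^{\,d+\ell-3},
 \label{coll}
\end{equation}
as collinear factorization requires. Near the beam a spin-$\ell$ unparticle
thus looks exactly like a vector of dimension $d+\ell-1$. Wide-angle hard
photons remove this degeneracy. Let $\gamma_c=d+\ell-3$, and let $\gamma_e$ be
the power of $y$ at the endpoint. We have shown that
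\begin{equation}
 \gamma_c-\gamma_e=\begin{cases}
 0,&\ell=1,\\
 1,&\ell=2\text{ with }\lambda_h=\kappa_{h\pm},\\
 2\ell-1,&\text{otherwise.}\end{cases}
\end{equation}
No value occurs for two different spins. The difference of the exponents
therefore fixes $\ell$, and $\gamma_c$ then fixes $d$. This needs only one
collision energy and no knowledge of the couplings.

\subsection{Virtual exchanges}

{\it Fermion pair production.} Consider $e^-e^+\to f\bar f$ with $f\neq e$. The
spin-$J$ part of the two-body source has squared norm $b_J|\lambda_{hJ}|^2$ and
helicity $\pm1$ along the beam. Its overlap with the final state is the Wigner
function $d^J_{1,\pm1}(\theta)$. Dividing by $d^1_{1,\pm1}$ gives
${\cal P}_J=P^{(0,2)}_{J-1}(\cos\theta)$ for equal chiralities and
${\cal P}_J=P^{(2,0)}_{J-1}(\cos\theta)$ for opposite ones. The formulas of
Ref.~\cite{cky} thus extend to every spin if the unparticle term of the reduced
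amplitude is replaced by
\begin{equation}
 M^\U_{hh'}=\frac{Z_d}{2\Lambda^2}\Big(-\frac s{\Lambda^2}\Big)^{d-2}
 \Big(\frac s{\Lambda^2}\Big)^{\ell-1}
 \sum_{J=1}^\ell b_J\,\lambda^e_{hJ}\,\lambda^{f*}_{h'J}\,{\cal P}_J .
\end{equation}
The same expression gives the partonic Drell--Yan amplitude.

\medskip
{\it Contact terms.} The positivity argument of Adams et al.\ \cite{adams}
settles the tuning question of Ref.~\cite{gir} for elastic scattering. As usual
we neglect the SM gauge interactions. We assume that the forward amplitude
$T(s)$ for $e^-_he^+$ is analytic off the real axis, obeys crossing, vanishes
at $s=0$ and is $o(s^2)$ at infinity. Its even part
${\cal E}(s)=T(s)+T(-s)$ then satisfies
\[
 -{\cal E}(is)=\frac{2s^2}\pi\int_0^\infty ds'\,
 \frac{\sigma_{\rm tot}^{e^-e^+}(s')+\sigma_{\rm tot}^{e^-e^-}(s')}{s'^2+s^2},
 \qquad s>0 .
\]
Suppose that Eq.~(\ref{sig0}) holds from $s$ up to a scale $M^2$. In that range
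$\sigma_h\propto s'^p$ with $p=d+\ell-3$, and unitarity gives
$p\ge2\ell-1\ge1$. We keep only this contribution to the integral and use
$s'^2+s^2\le2s'^2$. The result is
\begin{equation}
 |{\cal E}(is)|\ \ge\ s\,\sigma_h(s)\;\frac{(M^2/s)^{p-1}-1}{\pi(p-1)} .
 \label{pos}
\end{equation}

We compare this with unparticle exchange alone, for non-integer $d$. The
$t$-channel term vanishes in the forward direction. The $s$-channel term is a
real multiple of $(-s)^{p+1}$ with imaginary part $s\sigma_h$, so it
contributes $s\sigma_h(s)/|\cos(\pi p/2)|$ to $|{\cal E}(is)|$. Its share of the
full amplitude therefore falls at least as fast as $(s/M^2)^{p-1}$, whatever
contact terms are added. For $\ell=2$, $d=4.5$ and $M=5\sqrt s$ the share is
below $1/280$. The argument does not constrain the crossing-odd contact terms,
or those of inelastic channels such as $e^-e^+\to\mu^-\mu^+$.

\subsection{Present constraints}

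For $\ell\ge2$ there are many couplings, and they could interfere
destructively. One helicity component is immune. The monomial
$\zeta_1^\ell\eta_0^\ell$ is invariant under the boost, is annihilated by $D$,
and is the only one with its helicity. By positivity of the norm, $\|F\|^2$ is
at least $2^{-\ell}$ times the squared modulus of its coefficient. To find the
coefficient we set $\zeta=(0,1)$ and $\eta=(1,0)$ in Eq.~(\ref{split}). Then
$F_r=0$ and $F_s=2\sqrt2\,e\lambda_hC^2(SC)^{\ell-2}/x$.

Let $\sigma_{\rm top}$ be the $J=\ell$ part of $\sigma_0$. Adding the
helicities in Eq.~(\ref{xsec}) and integrating over $x>x_0$ and
$|\cos\theta|<c_{\max}$, we obtain
\begin{equation}
 \sigma(\gamma\,\U)\ \ge\ \sigma_{\rm top}\,\frac\alpha\pi\,
 2^{1-2\ell}\binom{2\ell}{\ell-1}
 \int_{x_0}^1\frac{(1-x)^{d-2}}x\,dx
 \int_{-c_{\max}}^{c_{\max}}(1-c^2)^{\ell-2}(1+c^2)\,dc .
 \label{lower}
\end{equation}
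This holds for all values of the photon, $Z$ and total-derivative couplings in
Eq.~(\ref{J}).

We use the L3 limit quoted in Ref.~\cite{cky}: $0.2$~pb at 95\% C.L.\ for
$\sqrt s=207$~GeV, $E_\gamma>5$~GeV and $|\cos\theta|<0.97$. As in that paper,
we treat it as independent of the shape of the signal. The integrals are
elementary for integer $d$, and with $\alpha=1/137$ they give the following
upper limits.
\begin{center}
\begin{tabular}{c|cccccc}
$(\ell,d)$&$(2,4)$&$(2,5)$&$(3,5)$&$(3,6)$&$(4,6)$&$(4,7)$\\ \hline
$\sigma_{\rm top}$ (pb)&42&51&86&102&143&166
\end{tabular}
\end{center}
These limits do not depend on the normalization of $O_\U$, and
Eq.~(\ref{sig0}) converts them into limits on $\Lambda$. They lie more than
three orders of magnitude below the partial-wave bound $2\pi(2\ell+1)/s$. If
the power law persists to a scale $M$, however, the partial-wave bound can be
imposed there, in the spirit of Ref.~\cite{ds}, and it gains a factor
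$(s/M^2)^{d+\ell-2}$. For the cases in the table it is the stronger constraint
once $M$ exceeds about $3\sqrt s$.

Higher-spin signals are therefore small unless the connector sector is near
the collider energy, and a mass gap in the hidden sector would cut off the
endpoint law at small $y$. Within the conformal range, Eq.~(\ref{main}) gives
the mono-photon signal for every $\ell\ge1$, and its shape determines both the
dimension and the spin of the operator.

\begin{thebibliography}{99}
\bibitem{georgi} H. Georgi, Phys. Rev. Lett. {\bf 98}, 221601 (2007);
Phys. Lett. B {\bf 650}, 275 (2007).
\bibitem{cky} K. Cheung, W.-Y. Keung and T.-C. Yuan, {\it Collider signatures
for unparticle}, arXiv:0710.2230.
\bibitem{ckylong} K. Cheung, W.-Y. Keung and T.-C. Yuan, arXiv:0704.2588;
arXiv:0706.3155.
\bibitem{gir} B. Grinstein, K. Intriligator and I. Z. Rothstein,
arXiv:0801.1140.
\bibitem{mack} G. Mack, Commun. Math. Phys. {\bf 55}, 1 (1977).
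\bibitem{ds} A. Delgado and M. J. Strassler, arXiv:0912.2348.
\bibitem{kks} S. Kathrein, S. Knapen and M. J. Strassler, arXiv:1012.3737.
\bibitem{cmm} R. Contino, K. Max and R. K. Mishra, arXiv:2012.08537.
\bibitem{artoisenet} P. Artoisenet et al., arXiv:1306.6464.
\bibitem{criado} J. C. Criado, A. Djouadi, N. Koivunen, M. Raidal and
H. Veerm\"ae, arXiv:2102.13652.
\bibitem{spin} {\it Measuring the spin of invisible massive graviton
excitations at future linear colliders}, hep-ph/0204243; {\it How to measure
the spin of invisible states in $e^+e^-\to\gamma+X$}, arXiv:2308.09746.
\bibitem{two} M. Gillioz, arXiv:1807.07003; M. Kolo\u{g}lu, P. Kravchuk,
D. Simmons-Duffin and A. Zhiboedov, arXiv:1904.05905.
\bibitem{er} O. T. Engelund and R. Roiban, arXiv:1209.0227.
\bibitem{nw} D. Nandan and C. Wen, arXiv:1204.4841.
\bibitem{dlmf} NIST Digital Library of Mathematical Functions, Chapter 15.
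\bibitem{hkw} T. Hur, P. Ko and X.-H. Wu, Phys. Rev. D {\bf 76}, 096008 (2007).
\bibitem{weinberg} S. Weinberg, Phys. Rev. {\bf 135}, B1049 (1964).
\bibitem{adams} A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and
R. Rattazzi, hep-th/0602178.
\end{thebibliography}
\end{document}
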